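# A one-page proof that finding an invariant predictor is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Fang, Xu, Guo and Fan proved that it is NP-hard to decide whether two linear regression environments share a non-trivial invariant predictor. They also proved that the problem stays hard, under randomized reductions, when the invariant predictor is promised to be identifiable. We give a short proof of both statements, directly from circuit satisfiability and without invoking any other theorem. The key observation is that the invariant sets of the environments $(I,\mathbf 1)$ and $(I+B^\top B,\mathbf 1)$ are exactly the 0/1 vectors in the kernel of $B$. A circuit then costs one row of $B$ per gate, and identifiability costs one more row.

## 1. The theorem

An *instance* consists of positive definite matrices $\Sigma^{(1)},\Sigma^{(2)}\in\mathbb Q^{d\times d}$ and vectors $u^{(1)},u^{(2)}\in\mathbb Q^d$. They represent $\mathbb E[XX^\top]$ and $\mathbb E[XY]$ in two environments. For $S\subseteq[d]=\{1,\dots,d\}$, the least squares coefficient $\beta^{(e,S)}$ is the unique vector $\beta$ that vanishes outside $S$ and satisfies

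$$(\Sigma^{(e)}\beta)_j=u^{(e)}_j\qquad\text{for all } j\in S. \tag{1}$$

The pooled coefficient $\beta^{(S)}$ is defined in the same way from $\Sigma^{(1)}+\Sigma^{(2)}$ and $u^{(1)}+u^{(2)}$.

A set $S$ is *invariant* if $\beta^{(1,S)}=\beta^{(2,S)}$. Adding the equations (1) for $e=1,2$ shows that this common vector is then $\beta^{(S)}$. The empty set is always invariant. An invariant set $\bar S$ is a *maximum invariant set* if $\beta^{(S\cup\bar S)}=\beta^{(\bar S)}$ for every invariant $S$. Gu et al. [1] consider two problems.

- **ExistLIS.** Is there an invariant set $S$ with $\beta^{(S)}\ne0$?
- **ExistLIS-Ident.** The same question, under the promise that a maximum invariant set exists.

As in [1], NP-hardness means that circuit satisfiability reduces to the problem in polynomial time. Randomized reductions are those of Valiant and Vazirani [2]. An unsatisfiable circuit must always be mapped to a no-instance. A satisfiable circuit must be mapped to a yes-instance with at least inverse polynomial probability, and nothing is required of the other outcomes. For a promise problem, "yes-instance" and "no-instance" include the promise.

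**Theorem** (Gu, Fang, Xu, Guo and Fan [1, §2.2]). *With two environments:*

1. *ExistLIS is NP-hard under deterministic polynomial-time reductions.*
2. *ExistLIS-Ident is NP-hard under randomized polynomial-time reductions.*

### Previous work

To our knowledge, the only earlier proof is the original one [1, §2.3 and Appendix A.4]. The later barrier of Zhou et al. [3] concerns a different problem, the recovery of an invariant subspace, and assumes an average-case hypothesis.

The proof in [1] starts from a 3SAT formula with $k$ clauses. It uses seven covariates per clause, one for each local satisfying assignment, and one anchor covariate. The second covariance matrix combines a conflict matrix on the local assignments, a half-integer border and a large diagonal shift. The analysis has four steps:

- An integrality argument forces the anchor into every non-empty invariant set.
- The anchor's equation forces the set to have size $k+1$.
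- The other equations exclude conflicts.
- Conflict-free sets of that size are matched with satisfying assignments.

Part 2 also needs the hardness of 3SAT with at most one solution. This comes from the Valiant–Vazirani theorem and an encoding of parity constraints by clauses.

### What is new

Our contribution is the proof in Section 2. Its new step, Lemma 1, realizes an arbitrary homogeneous linear system as an invariance problem by means of a sum of squares. This removes the conflict matrix, the diagonal shift, and the integrality and counting arguments. Because any homogeneous equation can be imposed directly, the passage through 3SAT, the Valiant–Vazirani theorem and the parity encoding also disappear. Section 3 shows that the same construction gives several refinements from [1] in a few lines each, two of them with better bounds.

We borrow the following ideas and prove everything we use. The first environment $(I,\mathbf 1)$, and the use of uniqueness to meet the promise, come from [1]. Our gate equation is a homogeneous version of the linear description of NAND used by Groth, Ostrovsky and Sahai [4]. The random weight argument is the isolation lemma of Mulmuley, Vazirani and Vazirani [5].

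## 2. The proof

Let $\mathbf 1$ be the all-ones vector. For an integer matrix $B$ with $d$ columns, let $\mathcal I(B)$ be the instance

$$\Sigma^{(1)}=I,\qquad \Sigma^{(2)}=I+B^\top B,\qquad u^{(1)}=u^{(2)}=\mathbf 1 .$$

Both matrices are positive definite.

**Lemma 1.** *Let $x\in\{0,1\}^d$ be the indicator vector of $S$. Then $S$ is invariant in $\mathcal I(B)$ if and only if $Bx=0$, and in that case $\beta^{(S)}=x$.*

*Proof.* By (1), $\beta^{(1,S)}=x$. So $S$ is invariant if and only if $x$ also satisfies (1) for $e=2$, that is,

$$(B^\top Bx)_j=0\qquad\text{for all } j\in S.$$

This holds if $Bx=0$. Conversely, summing over $j\in S$ gives $0=x^\top B^\top Bx=\|Bx\|^2$. ∎

### Part 1: one equation per gate

Let $C$ be a Boolean circuit. We may assume that every gate is a two-input NAND gate, that every input feeds some gate, and that the output node $o$ is a gate.

Take a 0/1 unknown $x_v$ for each node $v$ (input or gate), and a spare 0/1 unknown $x_{g'}$ for each gate $g$. For each gate $g=\mathrm{NAND}(a,b)$, where $a=b$ is allowed, write the equation

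$$x_a+x_b+2x_g+x_{g'}=3x_o . \tag{2}$$

These equations form a homogeneous system $Bx=0$. Let $d$ be the number of unknowns, and let $F$ be the set of non-zero 0/1 solutions.

**Lemma 2.** *$F$ is in bijection with the set of satisfying assignments of $C$.*

*Proof.* If $x_o=0$, then every term on the left of (2) is zero. Each unknown occurs in such a term, so $x=0$.

If $x_o=1$, then (2) says that $x_g$ and $x_{g'}$ are the high and low binary digits of $3-x_a-x_b$. The high digit is $1$ unless $x_a=x_b=1$, so it equals $\mathrm{NAND}(x_a,x_b)$. Hence the solutions with $x_o=1$ are exactly the evaluations of $C$ with output $1$, each with its uniquely determined spare digits. ∎

By Lemmas 1 and 2, $\mathcal I(B)$ is a yes-instance of ExistLIS if and only if $C$ is satisfiable. It is computable in polynomial time, which proves part 1.

### Part 2: one more equation

An instance with at most one non-empty invariant set satisfies the promise. Indeed, its largest invariant set $\bar S$ contains every invariant $S$, so $S\cup\bar S=\bar S$.

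Let $N$ be the power of two with $2d\le N<4d$. Draw weights $w_1,\dots,w_d\in[N]$ and a target $t\in[N^2]$, uniformly and independently. Append to the system (2) the homogeneous equation

$$w^\top x=t\,x_o ,$$

and output $\mathcal I(B')$, where $B'$ is the enlarged matrix. Every $x\in F$ has $x_o=1$. So, by Lemma 1, the non-empty invariant sets correspond to the members of $F$ whose weight $w^\top x$ equals $t$.

If $C$ is unsatisfiable, there are no such members. The output is then a no-instance satisfying the promise.

Suppose $C$ is satisfiable, so $F\neq\emptyset$. Call a coordinate $j$ *tied* if two minimum-weight members of $F$ differ at $j$. This is possible only if $F$ has members with $x_j=0$ and members with $x_j=1$. The least weights in these two classes have the form $p$ and $q+w_j$, where $p$ and $q$ depend only on the other weights. A tie requires $w_j=p-q$, which has probability at most $1/N$.

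So with probability at least $1-d/N\ge 1/2$, no coordinate is tied and $F$ has a unique member of minimum weight. That weight lies in $[N^2]$, and the independent target $t$ equals it with probability $1/N^2$.

Thus with probability at least $1/(2N^2)>1/(32d^2)$ there is exactly one non-empty invariant set. The output is then a yes-instance satisfying the promise. This proves part 2 and completes the proof of the theorem. ∎

## 3. Remarks and by-products

Nothing in this section is needed for the theorem.

**Statistical meaning.** Let $Z$ and $W$ be standard Gaussian vectors and $\varepsilon$ a standard Gaussian scalar, all independent. Then $\mathcal I(B)$ consists of the second moments of

$$Y=\mathbf 1^\top Z+\varepsilon,\qquad X^{(1)}=Z,\qquad X^{(2)}=Z+B^\top W .$$

The second environment only adds measurement noise to the covariates. Lemma 1 says that $S$ is invariant exactly when this noise cancels in $\sum_{j\in S}X^{(2)}_j$.

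**Parsimony and small numbers.** Like the reduction in [1], our deterministic reduction preserves the number of solutions. The gate rows have coefficients of absolute value at most $3$, and the random row has coefficients of absolute value at most $N^2$. So every number in either output is an integer of magnitude $O(d^4)$, and both parts hold even for inputs written in unary.

If large numbers are acceptable, part 1 follows from Lemma 1 and the NP-hardness of Subset Sum alone. For positive integers $a_1,\dots,a_n,t$, take the single row $B=(a_1,\dots,a_n,-t)$.

**Distributional invariance.** In [1, Appendix A.1], the environments are Gaussian and an invariant set must also have the same residual variance in both. In the Gaussian model above, every invariant set has residual $\sum_{j\notin S}Z_j+\varepsilon$ in both environments. The extra requirement therefore holds automatically. The same two reductions prove hardness of this variant, without and with the promise of at most one non-trivial solution.

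**Sparse covariances.** In [1, Appendix A.3], a separate construction proves part 1 for matrices with a bounded number of non-zero entries per row. The bound obtained there is 400.

**Corollary 3.** *ExistLIS is NP-hard even when $\Sigma^{(1)}=I$, $u^{(1)}=u^{(2)}=\mathbf 1$, and each row of $\Sigma^{(2)}$ has at most 7 non-zero entries.*

*Proof.* In the system (2), replace every occurrence of an unknown by a fresh copy. Link the copies of each unknown along a path by equations $y-y'=0$. This preserves the non-zero 0/1 solutions up to copying. Each unknown now lies in one gate equation and at most two path equations, so it shares an equation with at most $4+2$ others. Hence each row of $I+B^\top B$ has at most 7 non-zero entries. Apply Lemmas 1 and 2. ∎

**Approximate solutions.** Put

$$\Sigma=\tfrac12\big(\Sigma^{(1)}+\Sigma^{(2)}\big),\qquad \|z\|_\Sigma^2=z^\top\Sigma z,\qquad V=\sum_{e=1}^2 (u^{(e)})^\top(\Sigma^{(e)})^{-1}u^{(e)} .$$

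Here $V$ is the sum of the two response variances in the noiseless model. In [1, §2.4] it is shown to be hard to estimate a non-zero invariant coefficient with squared error below $V/(20d)$. In [1, Appendix A.2] the relative error is improved to order $d^{-\epsilon}$, even under a separation promise that we do not consider.

A constant relative error follows by duplicating a variable and self-reducing, a standard device in the approximation of NP witnesses (see [6]).

**Corollary 4.** *Suppose a polynomial-time algorithm returns, on every yes-instance of ExistLIS, a vector $\hat\beta$ with $\|\hat\beta-\beta^{(S)}\|_\Sigma^2<V/16$ for some invariant $S$ with $\beta^{(S)}\ne0$. Then $\mathrm P=\mathrm{NP}$.*

*Proof.* Let $C$ be satisfiable, let $v$ be an input node, and take the system (2) in $d$ unknowns. Add $d$ new unknowns $y_i$ and the equations $y_i=x_v$. The resulting instance has dimension $2d$. Since $\Sigma^{(e)}\succeq I$, we have $\Sigma\succeq I$ and $V\le4d$.

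By Lemma 1, the algorithm returns $\hat\beta$ with $\|\hat\beta-(x,y)\|^2<d/4$ for some non-zero 0/1 solution $(x,y)$. By Cauchy–Schwarz, the mean of $\hat\beta$ over the $d$ new coordinates differs from $x_v$ by less than $1/2$. Rounding this mean gives the bit $c=x_v$.

Now discard the $y_i$ and append the equation $x_v=c\,x_o$. The system still has a non-zero 0/1 solution. Repeating this step for every input node produces a satisfying assignment.

To decide whether an arbitrary circuit is satisfiable, run this procedure within its polynomial time bound, and accept if and only if it produces a satisfying assignment. ∎
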